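\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\oG}{\overline{G}}
\newcommand{\ug}{\underline{\gamma}}

\title{Uniqueness of the large solution of a Monge--Amp\`ere equation with monotone right-hand side in a convex domain.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the convex solutions of $\det D^2u=f(u)$ which tend to $+\infty$ at the boundary of a convex domain. For a nondecreasing $f$, their existence is governed by a Keller--Osserman condition. Uniqueness was known under structural hypotheses on $f$, such as homogeneity or regular variation. We prove that continuity and monotonicity of $f$ are enough, in every bounded convex domain. The result extends to all unbounded convex domains without straight lines, with no condition at infinity for nonnegative solutions when $f(0)=0$. The proof rests on a concavity property of the solution, which is optimal in cones. We also obtain uniqueness for a class of right-hand sides depending on $x$.
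\end{abstract}

\noindent {\bf AMS class:} 35J96, 35B44, 35A02, 35B50.

\section*{Introduction}
%---------------

Solutions of elliptic equations with infinite boundary value, called \emph{large solutions}, were studied systematically by Keller \cite{Ke} and Osserman \cite{Os} for the Laplacian. For the Monge--Amp\`ere operator they appear in the construction of complete K\"ahler--Einstein metrics by Cheng and Yau \cite{CY1,CY2}. Let $\Om\subsetneq\R^n$ be a convex domain, $n\geq 2$, and let $f\geq 0$ be a nondecreasing function. We look for a convex function $u$ such that
\begin{equation}\label{eq:main}
\det D^2u=f(u)\ \text{ in }\Om,\qquad \lim_{x\to x_0}u(x)=+\infty\ \text{ for every }x_0\in\partial\Om.
\end{equation}
If $\Om$ is unbounded we also ask that
\begin{equation}\label{eq:infty}
\liminf_{|x|\to\infty}\frac{u(x)}{|x|}\geq 0.
\end{equation}
Any function bounded from below satisfies \eqref{eq:infty}, and the condition is empty if $\Om$ is bounded.

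With finite boundary data, the monotonicity of $f$ gives uniqueness at once. With infinite data the comparison principle does not apply, since the difference of two solutions is not controlled at the boundary. This leads to the following questions.
\begin{itemize}
\item In a bounded convex domain, does the monotonicity of $f$ imply that \eqref{eq:main} has at most one solution?
\item Is the problem \eqref{eq:main}--\eqref{eq:infty} well posed in unbounded convex domains for a general $f$?
\end{itemize}
We answer the first question positively. For the second one the answer is also positive, in all domains without straight lines and under a moment condition on $f$ at $-\infty$.

\subsubsection*{Related literature}
%----------------

In smooth, bounded, strictly convex domains, existence is well understood. Lazer and McKenna \cite{LM} treated $f(t)=t^p$, $p>n$, and $f(t)=e^t$. Matero \cite{Ma} and Mohammed \cite{Mo} considered general nonlinearities. Zhang and Du \cite{ZD} showed, under a further hypothesis on $f$ near zero, that Condition \eqref{A2} below is necessary and sufficient. In unbounded domains, existence is due to Cheng and Yau \cite{CY2} for the exponential. It was extended by Guan and Jian \cite{GJ} under growth conditions on the right-hand side.

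The uniqueness results that we know for general domains all use some structure of $f$. Powers and exponentials, with weights, are covered by \cite{LM} and by Wan and Shi \cite{WS}. Matero \cite{Ma} works under growth conditions which also give the blow-up rate. C\^{\i}rstea and Trombetti \cite{CT} assume that $f$ is regularly varying with index larger than $n$. For the exponential in a convex domain without lines, there is only one solution whose Hessian is a complete metric (see Fox \cite{Fo}).

For $\Delta u=f(u)$, the question whether monotonicity is enough was raised by Costin, Dupaigne and Goubet \cite{CDG}. Sufficient conditions are given in \cite{CDG}, in \cite{LMV} and in the recent work of Kim \cite{Ki}. The theorem of \cite{Ki} for arbitrary bounded convex domains requires that the square root of a primitive of $f$ be convex near $+\infty$. Our first question is the Monge--Amp\`ere form of this problem.

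\subsubsection*{Contributions and decomposition of the paper}
%----------------

No smoothness and no strict convexity of $\partial\Om$ is assumed. There are three results.
\begin{itemize}
\item The solution becomes concave when it is composed with the inverse of the blow-up profile of a cone (Theorem \ref{thm:concave}). For $f(t)=t^p$ this says that $u^{-(p-n)/(2n)}$ is concave, and the exponent is the best possible.
\item Every subsolution lies below every large supersolution satisfying \eqref{eq:infty} (Theorem \ref{thm:comparison}). This is the main result. It holds for Aleksandrov solutions and for a merely continuous $f$.
\item In bounded domains, classical large solutions of $\det D^2u=\psi(x,u)$ are unique if $\psi$ is nondecreasing in $u$ and grows at most polynomially along the rays from a point (Theorem \ref{thm:weight}).
\end{itemize}

Let us explain the difficulty. To compare two large solutions it is natural to dilate one of them, so that it becomes finite on $\partial\Om$. A dilation of ratio $\la>1$ divides the determinant by $\la^{2n}$, and the dilated function is no longer a subsolution. For a power or an exponential, this loss is repaired by multiplying by a constant or by subtracting one. Nothing of this kind works if $f$ is constant on long intervals. We use instead a ratio $\la$ which \emph{decreases with the level of $u$}. The high level sets are then pressed together, and this more than compensates for the loss. The second derivatives of $\la$ produce a new term. It has the right sign when $\la$ is concave, and Theorem \ref{thm:concave} provides such a $\la$.

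Several ingredients have predecessors. Composing with the inverse of a blow-up profile, in order to replace the value $+\infty$ by $0$ and to get a one-sided inequality, is a known device. See \cite{CDG,Ki} for the Laplacian and \cite{Po} for backward stochastic equations. Lemma \ref{lem:P} is a maximum principle for the quantity $\operatorname{cof}(D^2u)\nabla u\cdot\nabla u$, which Chen, Ma and Shi \cite{CMS} studied for $f\equiv1$. For the exponential, computations of this type belong to the geometry of Hessian metrics \cite{CY2,Fo}, and we claim no novelty for that case. Replacing a rigid motion by a variable one is in the spirit of Caffarelli's variable sup-convolutions \cite{Ca0}.

Section \ref{sect:setting} contains the assumptions, three examples which we follow through the paper, and the construction of a solution. Concavity is proved in Section \ref{sect:concave} and uniqueness in Section \ref{sect:unique}. Section \ref{sect:weight} deals with right-hand sides depending on $x$ and can be read separately.

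\section{Setting, known results, existence}\label{sect:setting}
%-----------------------

A convex domain is a nonempty open convex set $\Om\neq\R^n$. It is \emph{proper} if it contains no straight line. In this case the normals of its supporting hyperplanes span $\R^n$. Hence for any $x_0\in\partial\Om$ there is a volume preserving affine map $y=(y_1,\dots,y_n)$ such that
\begin{equation}\label{eq:orthant}
y(\Om)\subset(0,\infty)^n,\qquad y_1(x_0)=0.
\end{equation}
In particular there is an affine function $\ell$ with $\ell(x)\geq|x|$ on $\Om$. The letter $\ell$ always denotes such a function.

The Monge--Amp\`ere measure of a convex function $u:\Om\to\R$ is $\mu_u(E)=|\partial u(E)|$. It equals $\det D^2u\,dx$ if $u$ is of class $C^2$.

\begin{definition}
A convex function $u:\Om\to\R$ is a \emph{subsolution} if $\mu_u\geq f(u)\,dx$, a \emph{supersolution} if $\mu_u\leq f(u)\,dx$, and a \emph{solution} if it is both. It is \emph{large} if it tends to $+\infty$ at every point of $\partial\Om$.
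\end{definition}

\subsubsection*{Assumptions}
%-------------

\begin{itemize}
\item In Sections \ref{sect:setting}--\ref{sect:unique} we always suppose that
\begin{equation}\label{A1}\tag{A1}
f:\R\to[0,\infty)\ \text{ is continuous and nondecreasing, and }f\not\equiv0.
\end{equation}
\item If $F$ is a primitive of $f$, the Keller--Osserman condition reads
\begin{equation}\label{A2}\tag{A2}
\int^{+\infty}F(t)^{-\frac1{n+1}}\,dt<+\infty.
\end{equation}
\item In unbounded domains we need
\begin{equation}\label{A3}\tag{A3}
\int_{-\infty}^0|t|^{n-1}f(t)\,dt<+\infty.
\end{equation}
\end{itemize}

\begin{definition}
Conditions \textbf{(A)} hold if $\Om$ is proper, $f$ satisfies \eqref{A1} and \eqref{A2}, and either $\Om$ is bounded or $f$ satisfies \eqref{A3}.
\end{definition}

\begin{remark}[on Conditions \textbf{(A)}]
Often $f$ is given on $[0,\infty)$ with $f(0)=0$, and one looks for nonnegative solutions. We then extend $f$ by zero, and both \eqref{A3} and \eqref{eq:infty} are automatic.
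\end{remark}

\begin{example}[Exponential]\label{ex:exp}
The function $f(t)=e^t$ satisfies \eqref{A1}--\eqref{A3}. In $(0,\infty)^n$ the functions
$$\sum_{i=1}^n\log\frac{2}{x_i^2}\qquad\text{and}\qquad\sum_{i=1}^n\log\frac{2c^2}{\sinh^2(cx_i)},\quad c>0,$$
are large solutions. Only the first one satisfies \eqref{eq:infty}. So this condition cannot be removed.
\end{example}

\begin{example}[Power]\label{ex:power}
The function $f(t)=t_+^p$, $p>0$, satisfies \eqref{A2} if and only if $p>n$.
\end{example}

\begin{example}[Staircase]\label{ex:stair}
Let $a_k=2^{2^k}$, $k\geq0$. Put $f=0$ on $(-\infty,0]$ and $f=a_{k+1}^{n+1}$ on $[a_k,a_{k+1}-1]$, and let $f$ be affine on the remaining intervals. Since $f(t)\geq t^{n+1}$ for $t\geq2$, \eqref{A1}--\eqref{A3} hold. The ratio $f(2t)/f(t)$ has lower limit $1$ and upper limit $+\infty$. Thus $f$ is neither regularly nor rapidly varying, and $f(t)/t^n$ is not monotone near $+\infty$.
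\end{example}

\subsection{Known results}
%---------------

We use the following facts. The first three are in \cite[Chapter 2]{Fi}. The fourth is due to Caffarelli \cite{Ca1,Ca2}.
\begin{enumerate}
\item[(P1)] Let $u,v$ be convex in $\Om$ and let $O$ be open and relatively compact in $\Om$. If $\mu_u\geq\mu_v$ in $O$ and $u\leq v$ on $\partial O$, then $u\leq v$ in $O$.
\item[(P2)] If convex functions $u_j$ converge pointwise to a finite $u$, the convergence is locally uniform and $\mu_{u_j}\to\mu_u$ weakly.
\item[(P3)] If $\Om$ is bounded and $\nu$ is a finite measure, there is a unique convex $u\in C(\overline\Om)$ with $\mu_u=\nu$ and $u=0$ on $\partial\Om$. It satisfies
$$|u(x)|^n\leq C_n(\operatorname{diam}\Om)^{n-1}\dist(x,\partial\Om)\,\nu(\Om).$$
\item[(P4)] Let $\mu_u$ have a continuous positive density. Then the set where $u$ coincides with a supporting affine function is a single point, or has no extreme point in $\Om$. If $u$ is strictly convex and the density is locally $C^{0,\alpha}$, $0<\alpha<1$, then $u$ is locally $C^{2,\alpha}$.
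\end{enumerate}
We also need the viscosity property of supersolutions.
\begin{enumerate}
\item[(P5)] Let $v$ be a supersolution and let $\zeta$ be $C^2$ near a point $z$, with $D^2\zeta(z)>0$. If $v-\zeta$ has a local minimum at $z$, then $\det D^2\zeta(z)\leq f(v(z))$.
\end{enumerate}
Indeed, otherwise $v$ and $\zeta+(v-\zeta)(z)+\delta(r^2-|x-z|^2)$ would contradict (P1) in $B_r(z)$, for small $\delta$ and $r$.

\subsection{Construction of a large solution}
%---------------

In bounded domains the arguments of this subsection are classical. We give them in the generality that we need.

\begin{lemma}\label{lem:weak}
Let $\Om$ be proper. Let $U$ be a subsolution bounded from above, and $v$ a large supersolution satisfying \eqref{eq:infty}. Then $U\leq v$.
\end{lemma}
\begin{proof}
For $\delta>0$ the set $O=\{U-\delta\ell>v\}$ is bounded by \eqref{eq:infty}. It is relatively compact in $\Om$ because $v$ is large. In $O$ we have $U>v$, so $\mu_{U-\delta\ell}=\mu_U\geq f(U)\,dx\geq\mu_v$. By (P1), $O$ is empty. Let $\delta$ tend to $0$.
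\end{proof}

\begin{lemma}\label{lem:KO}
$\ $
\begin{enumerate}
\item Under \eqref{A2}, for each $r>0$ there is $\Lambda(r)<\infty$ such that $U(z)\leq\Lambda(r)$ for every subsolution $U$ in a ball $B_r(z)$.
\item Under \eqref{A2}, there is no large solution if $\Om$ contains a line.
\item If \eqref{A2} fails, there is no large supersolution in a proper domain.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in\R$ and $A\geq0$, with $f(a)>0$ if $A=0$. Let $w:[0,R_{a,A})\to[a,\infty)$ be the inverse of
$$t\mapsto\int_a^t\big[A+(n+1)(F(s)-F(a))\big]^{-\frac1{n+1}}\,ds.$$
It is convex and increasing, and $w''(w')^{n-1}=f(w)$. For $c,r_1>0$, the function $V(x)=w\big(c(|x-z|-r_1)_+\big)$ is convex, and
\begin{equation}\label{eq:radial}
\det D^2V=c^{n+1}|x-z|^{1-n}f(V)\qquad\text{where }|x-z|>r_1.
\end{equation}

1. Take $A=0$, $r_1=r/2$ and $c^{n+1}=r_1^{n-1}$. Then $V$ is $C^1$ and is a large supersolution in the ball of radius $r_1+R_{a,0}/c$. By \eqref{A2}, $f$ is unbounded. So for $s>0$, $F(a+s)-F(a)$ increases to $+\infty$ with $a$, and $R_{a,0}\to0$ by dominated convergence. Choose $a$ with $R_{a,0}<cr_1$. Lemma \ref{lem:weak} gives $U(z)\leq a$.

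2. The distance to $\partial\Om$ is constant on each line of $\Om$ parallel to the given one. By the first item, a solution $u$ is bounded from above on each such line, hence constant on it. Thus $\mu_u=0$ and $f(u)\equiv0$, so $u$ is not large.

3. Let $v$ be a large supersolution and $x_1\in\Om$. Fix $L>\ell(x_1)$ and put $\Om_1=\Om\cap\{\ell<L\}$. The compact convex set $\overline\Om\cap\{\ell=L\}$, possibly empty, lies in a ball $B_{r_1}(z)$ with $|x_1-z|>r_1$. Take $r_2$ with $\Om_1\subset B_{r_2}(z)$, $c^{n+1}=r_2^{n-1}$, $a=\inf_{\Om_1}v$ and $A>0$. Now $R_{a,A}=+\infty$. The set $\{x\in\Om_1: V>v\}$ is relatively compact in $\Om_1$, and by \eqref{eq:radial} we have $\mu_V\geq\mu_v$ there. So it is empty, and
$$v(x_1)\geq a+A^{\frac1{n+1}}c\,(|x_1-z|-r_1).$$
This is absurd for large $A$.
\end{proof}

If $B_r(0)\subset\Om$ and $0<\theta<1$, every point of $\theta\Om$ is the centre of a ball of radius $(1-\theta)r$ contained in $\Om$. Hence under \eqref{A2}:
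\begin{equation}\label{eq:bounded}
\text{every subsolution in $\Om$ is bounded from above in $\theta\Om$.}
\end{equation}

\begin{proposition}\label{prop:exist}
Under Conditions {\rm\textbf{(A)}} there is a large solution $u_\Om=u^f_\Om$ which satisfies \eqref{eq:infty} and has the following properties.
\begin{enumerate}
\item If $\Om$ is bounded, $u_\Om$ is the smallest large supersolution. If $\Om$ is unbounded, $u_\Om$ is the decreasing limit of $u_{\Om\cap B_R}$ as $R\to\infty$.
\item If $\Om\subset\widetilde\Om$ and $f\leq\tilde f$, then $u_\Om^f\geq u_{\widetilde\Om}^{\tilde f}$ in $\Om$.
\item If $f$ is smooth and positive, then $u_\Om$ is smooth and $D^2u_\Om>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Om$ be bounded and $k\in\mathbb N$. To $w\in C(\overline\Om)$ with $w\leq k$, associate the convex function with boundary value $k$ and Monge--Amp\`ere measure $f(w)\,dx$. By (P2) and (P3) this map is continuous and has a relatively compact image. Schauder's theorem gives a solution $u_k$ with boundary value $k$. The sequence $(u_k)$ increases by (P1) and is locally bounded by Lemma \ref{lem:KO}. Its limit $u_\Om$ is a large solution. Lemma \ref{lem:weak}, applied to the functions $u_k$, gives the first two items for bounded domains.

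Let now $\Om$ be unbounded. For $k\in\R$ and $\delta>0$, define a radial convex function $\sigma$ on $\R^n$ by
$$\sigma(0)=0,\qquad |B_{\sigma'(r)}|=\int_{B_r}f(k-\delta|y|)\,dy.$$
Then $\mu_\sigma=f(k-\delta|y|)\,dy$. By \eqref{A3}, $0\leq\sigma(y)\leq c_{k,\delta}|y|$, where $c_{k,\delta}$ is finite and tends to $0$ as $k\to-\infty$. With $y=y(x)$ as in \eqref{eq:orthant}, the function $k+\sigma(y)-(c_{k,\delta}+\delta)\sum_iy_i$ is at most $k-\delta|y|$ in $\Om$. So it is a subsolution bounded from above, and Lemma \ref{lem:weak} gives
\begin{equation}\label{eq:lower}
u_{\Om\cap B_R}(x)\geq k-(c_{k,\delta}+\delta)\sum_{i=1}^ny_i(x).
\end{equation}
Hence the decreasing limit $u_\Om$ is a solution and satisfies \eqref{eq:lower}. Taking $\delta$ small and then $k$ with $c_{k,\delta}\leq\delta$, we obtain \eqref{eq:infty}. Next fix $x_0\in\partial\Om$. For $s>0$, the map $(s^{1-n}y_1,sy_2,\dots,sy_n)$ also satisfies \eqref{eq:orthant}, and its value at $x_0$ tends to $0$ with $s$. So \eqref{eq:lower} gives $\liminf_{x\to x_0}u_\Om(x)\geq k$ for every $k$, and $u_\Om$ is large. The second item passes to the limit.

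For the last item, consider the set where $u_\Om$ coincides with a supporting affine function. It is closed in $\R^n$ because $u_\Om$ is large. It is convex and contains no line, so it has an extreme point. By (P4), $u_\Om$ is strictly convex, and then $C^{2,\alpha}$. Schauder estimates give smoothness.
\end{proof}

We will approximate $f$ as follows. Fix a smooth probability density $\varrho$ with compact support in $(0,1)$, and put
\begin{equation}\label{eq:fj}
f_j(t)=\int_0^1f(t+s/j)\varrho(s)\,ds+\frac{e^t}{j},\qquad j\geq1.
\end{equation}
These functions are smooth, positive and nondecreasing. They decrease to $f$ locally uniformly, and they inherit \eqref{A2} and \eqref{A3} from $f$. Since $u_\Om^{f_1}\leq u_\Om^{f_j}\leq u^f_\Om$, property (P2) and Proposition \ref{prop:exist} give the next statement.

\begin{lemma}\label{lem:approx}
Under Conditions {\rm\textbf{(A)}}, the functions $u_\Om^{f_j}$ increase to a large solution for $f$ which satisfies \eqref{eq:infty}. If $\Om$ is bounded, this limit is $u_\Om^f$.
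\end{lemma}

\section{Concavity of the transformed solution}\label{sect:concave}
%---------------

\begin{definition}
A \emph{profile} for $f$ on an interval $I=(t_*,+\infty)$, $t_*\geq-\infty$, is a $C^2$ function $G:I\to(0,\infty)$ with $G'<0$, $G(+\infty)=0$ and
\begin{equation}\label{eq:ode}
G''=f\,G^{n-1}|G'|^{n+2}.
\end{equation}
\end{definition}

With $J=|G'|^{-(n+1)}$, Equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:system}
G'=-J^{-\frac1{n+1}},\qquad J'=(n+1)f\,G_+^{n-1}.
\end{equation}
This equation describes the solutions in a cone. Indeed, a direct computation shows that
\begin{equation}\label{eq:cone}
u(x)=G^{-1}\big(\sqrt n\,(x_1\cdots x_n)^{1/n}\big)
\end{equation}
satisfies $\det D^2u=f(u)$ in the part of $(0,\infty)^n$ where it is defined. Here $G(u)$ is concave. This remains true in any convex domain.

\begin{theorem}\label{thm:concave}
Assume Conditions {\rm\textbf{(A)}}. If $G$ is a profile on an interval which contains the range of $u_\Om$, then $G(u_\Om)$ is concave in $\Om$.
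\end{theorem}

\noindent\textbf{Back to the examples.}
In Example \ref{ex:exp}, $\sqrt{2n}\,e^{-t/(2n)}$ is a profile on $\R$. In Example \ref{ex:power} with $p>n$, a multiple of $t^{-(p-n)/(2n)}$ is a profile on $(0,\infty)$. In the second case $u_\Om>0$: evaluate \eqref{eq:cone} at $(y_1+1,\dots,y_n+1)$, with $y$ as in \eqref{eq:orthant}, and use Lemma \ref{lem:weak}. Therefore
$$e^{-u_\Om/(2n)}\qquad\text{and}\qquad u_\Om^{-(p-n)/(2n)}$$
are concave in the respective cases. In $(0,\infty)^n$, Theorem \ref{thm:comparison} will show that $u_\Om$ is given by \eqref{eq:cone}. These two functions are then linear along the rays, so the exponents cannot be increased.\hfill$\diamond$

\medskip
For a smooth $u$ with $D^2u>0$, put
$$q=(D^2u)^{-1}\nabla u\cdot\nabla u.$$
Since $D^2[G(u)]=G'(u)D^2u+G''(u)\nabla u\otimes\nabla u$, the function $G(u)$ is concave if and only if $G''(u)\,q\leq|G'(u)|$. We prove this bound by the maximum principle. Nothing is known about $q$ near $\partial\Om$. So we first use a solution of \eqref{eq:ode} which vanishes at a finite level and acts as a cut-off function.

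\begin{lemma}\label{lem:P}
Let $\Om$ be bounded, $f$ smooth and positive, and $u$ a smooth large solution. Let $t_0<\min u$, and let $H$ solve \eqref{eq:ode} on $[t_0,T]$ with $H'<0$ and $H(T)=0$. Then $H(u)$ is concave in $\{u<T\}$.
\end{lemma}
\begin{proof}
Put $J=|H'|^{-(n+1)}$, so that $H''/|H'|=fH^{n-1}/J$. We must show that
$$f(u)H(u)^{n-1}q-J(u)\leq0$$
on the compact set $\{u\leq T\}$. Suppose that the left-hand side has a maximum $C>0$ at a point $x_0$. Then $u(x_0)<T$ and $q(x_0)>0$. Define on $[t_0,T)$
$$Q=\frac{J+C}{fH^{n-1}},\qquad\varphi=\log f,\qquad z=(n-1)\frac{|H'|}{H}.$$
The function $q-Q(u)$ has a local maximum at $x_0$, equal to $0$.

A linear change of variables leaves $q$ unchanged and adds a constant to $\log\det D^2u$. So we may compute as if $D^2u(x_0)=I$, $\nabla u(x_0)=\sqrt q\,e_1$ and $\log\det D^2u=\varphi(u)+\text{const}$. Repeated indices are summed. Let $\xi=(D^2u)^{-1}\nabla u$, and let $S$ be the symmetric matrix $S_{bk}=u_{abk}\xi^a$ at $x_0$. Differentiating $u_{ab}\xi^b=u_a$ and $q=u_a\xi^a$, we find
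$$q_k=2u_k-u_{abk}\xi^a\xi^b\ \text{ near }x_0,\qquad \partial_k\xi^b=\delta_{bk}-S_{bk}\ \text{ at }x_0.$$
Differentiating the equation once and twice in the fixed direction $\xi(x_0)$, we get at $x_0$
$$\operatorname{tr}S=\varphi'q,\qquad u_{abkk}\xi^a\xi^b=|S|^2+\varphi''q^2+\varphi'q.$$
Hence at $x_0$
$$\Delta q=2n-u_{abkk}\xi^a\xi^b-2\operatorname{tr}S+2|S|^2=2n+|S|^2-\varphi''q^2-3\varphi'q.$$
The condition $q_1=Q'u_1$ gives $S_{11}=2-Q'$. Therefore
$$|S|^2\geq(2-Q')^2+\frac{(\varphi'Q+Q'-2)^2}{n-1}.$$
Since $\Delta q\leq\Delta[Q(u)]=nQ'+QQ''$ at $x_0$, we obtain at the level $t=u(x_0)$
\begin{equation}\label{eq:ineqQ}
2n+(2-Q')^2+\frac{(\varphi'Q+Q'-2)^2}{n-1}-3\varphi'Q\leq nQ'+QQ''+\varphi''Q^2.
\end{equation}

Now $J'=(n+1)fH^{n-1}$, so the definition of $Q$ gives
$$\varphi'Q=n+1+zQ-Q'.$$
We differentiate this identity, multiply by $Q$ and use the identity once more:
$$QQ''+\varphi''Q^2=z'Q^2-(n+1)Q'+(Q')^2.$$
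When we insert these two formulas in \eqref{eq:ineqQ}, the constants and the terms in $Q'$ cancel. What remains is
$$\frac{z^2Q^2}{n-1}-zQ\leq z'Q^2.$$
But $z'=z^2/(n-1)-zH''/|H'|$ and $z>0$. Thus $1/Q\geq H''/|H'|$, that is
$$\frac{fH^{n-1}}{J+C}\geq\frac{fH^{n-1}}{J}.$$
This contradicts $C>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
By the first item of Proposition \ref{prop:exist} we may assume that $\Om$ is bounded. Choose $t_0\in I$ with $t_0<\min u_\Om$. For $0<\delta<G(t_0)$, let $(H_\delta,J_\delta)$ be the solution of \eqref{eq:system} on $[t_0,\infty)$ with
$$H_\delta(t_0)=G(t_0)-\delta,\qquad J_\delta(t_0)=|G'(t_0)|^{-(n+1)}.$$
As long as $H_\delta\leq G$, we have $J_\delta\leq|G'|^{-(n+1)}$ and hence $H_\delta'\leq G'$. So $H_\delta\leq G-\delta$ on $[t_0,\infty)$, and $H_\delta$ takes negative values.

Let $H_{\delta,j}$ have the same initial data, with $f_j$ in place of $f$. The system \eqref{eq:system} is locally Lipschitz in the unknowns. Hence $H_{\delta,j}\to H_\delta$ as $j\to\infty$, and $H_\delta\to G$ as $\delta\to0$, locally uniformly. In particular, for large $j$ the function $H_{\delta,j}$ vanishes at a finite point $T_{\delta,j}$.

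By Lemma \ref{lem:approx}, $u_j=u_\Om^{f_j}$ increases to $u_\Om$. The convergence is locally uniform and $u_1$ is large, so $\min u_j>t_0$ for large $j$. Let $K\subset\Om$ be compact and convex, and take $\delta$ so small that $H_\delta(\max_Ku_\Om)>0$. For large $j$ we have $K\subset\{u_j<T_{\delta,j}\}$, and $H_{\delta,j}(u_j)$ is concave on $K$ by Lemma \ref{lem:P}. Let $j\to\infty$ and then $\delta\to0$.
\end{proof}

It remains to see that profiles exist. We need bounds which do not depend on the approximation \eqref{eq:fj}.

\begin{lemma}\label{lem:profile}
Assume \eqref{A1}--\eqref{A3}. There are positive nonincreasing functions $\oG$ and $\ug$ on $\R$, with $\oG(+\infty)=0$, such that $f$ and each $f_j$ have a profile $G$ on $\R$ satisfying
$$G\leq\oG,\qquad|G'|\geq\ug.$$
\end{lemma}
\begin{proof}
Let $\tilde f$ be $f$ or one of the $f_j$, so that $f\leq\tilde f\leq f_1$. Fix $a$ with $f(a)>0$, and let $m>|a|$. Apply Schauder's theorem on the set of nonnegative $1$-Lipschitz functions on $[-m,m]$ which vanish at $m$. We get a solution of
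$$G_m(t)=\int_t^mJ_m(s)^{-\frac1{n+1}}\,ds,\qquad J_m(s)=1+(n+1)\int_{-m}^s\tilde f\,G_m^{n-1}.$$
Since $G_m$ decreases, $J_m(t)\geq G_m(t)^{n-1}(F(t)-F(a))$ for $t>a$. In other words
$$G_m^{\frac{n-1}{n+1}}\,|G_m'|\leq(F-F(a))^{-\frac1{n+1}}.$$
After integration we obtain, for $a\leq t\leq m$,
$$G_m(t)\leq\oG(t):=\Big(2\int_t^\infty(F(s)-F(a))^{-\frac1{n+1}}\,ds\Big)^{\frac{n+1}{2n}}.$$
For $t<a$ the same bound holds with $\oG(t):=\oG(a)+a-t$. It follows that
$$|G_m'(t)|\geq\ug(t):=\Big(1+(n+1)\int_{-\infty}^tf_1\,\oG^{\,n-1}\Big)^{-\frac1{n+1}},$$
which is positive by \eqref{A3}. A subsequence of $(G_m)$ converges locally uniformly. By dominated convergence the limit $G$ solves \eqref{eq:system} for $\tilde f$ and satisfies both bounds. It is nonnegative and strictly decreasing, hence positive.
\end{proof}

\section{Uniqueness of the large solution}\label{sect:unique}
%-----------------

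\subsection{The comparison principle}
%-----------------

We can now remove from Lemma \ref{lem:weak} the hypothesis that $U$ is bounded from above.

\begin{theorem}\label{thm:comparison}
Assume Conditions {\rm\textbf{(A)}}. Let $U$ be any subsolution in $\Om$, and let $v$ be a large supersolution satisfying \eqref{eq:infty}. Then $U\leq v$. In particular $u_\Om$ is the only solution of \eqref{eq:main}--\eqref{eq:infty}.
\end{theorem}

\begin{remark}
It follows that $u_{A\Om}\circ A=u_\Om$ for every volume preserving affine map $A$. So the solution has all the volume preserving affine symmetries of the domain.
\end{remark}

The theorem is a consequence of the following estimate, which controls the effect of a small contraction of the domain.

\begin{proposition}\label{prop:key}
Assume \eqref{A1}--\eqref{A3} and let $M>0$. There is a constant $C=C(n,f,M)$ with the following property. Let $\Om$ be proper, with $0\in\Om$, and let $v$ be a large supersolution for $f$ in $\Om$ satisfying \eqref{eq:infty}. Let $0<\eps\leq1/4$, $j\geq1$, and
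$$D=(1+\eps)^{-1}\Om,\qquad u=u_D^{f_j}.$$
If $|u(0)|\leq M$, then $u(0)\leq v(0)+C\eps$.
\end{proposition}

\subsection{A variable dilation: proof of Proposition \ref{prop:key}}
%--------------------

\noindent\textbf{Step 1: the deformation.}
Let $G$ be the profile for $f_j$ given by Lemma \ref{lem:profile}, and put
$$g=G(u),\qquad\gamma=|G'(u)|.$$
By Theorem \ref{thm:concave}, the smooth positive function $g$ is concave in $D$. Set $\eta=\ug(M+1)/(4n+2)$. Since $G(M)\geq\int_M^{M+1}|G'|$, we have
\begin{equation}\label{eq:g0}
(4n+2)\eta\leq g(0)\leq\oG(-M).
\end{equation}
Choose $t_1$ with $\oG(t_1)\leq\eta$, and put $\beta=61\eps/\ug(t_1)$. The numbers $\eta$ and $t_1$ depend only on $n$, $f$ and $M$. Where $g>\eta$ we have $u<t_1$, so
\begin{equation}\label{eq:low}
\beta\gamma\geq61\eps\qquad\text{on }\{g>\eta\}.
\end{equation}

Let $\chi:[0,\infty)\to[0,2]$ be smooth, concave and nondecreasing, with $\chi(s)=s$ on $[0,1]$ and $\chi$ constant on $[2,\infty)$. Define in $D$
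$$\la=1+2\eps+\eps\,\chi(g/\eta),\qquad\Phi(x)=\la(x)\,x,\qquad h=u-\beta g.$$
The function $\la$ is concave, and $1+2\eps<\la\leq1+4\eps$. We write
$$\nabla\la=-\alpha\nabla u,\qquad\alpha=\frac\eps\eta\,\chi'(g/\eta)\,\gamma\geq0,\qquad\kappa=-x\cdot\nabla\la=\alpha\,x\cdot\nabla u.$$
The concavity of $g$ gives $\gamma\,x\cdot\nabla u=-x\cdot\nabla g\geq g(0)-g(x)$. By \eqref{eq:g0}, $x\cdot\nabla u>0$ on $\{g\leq2\eta\}$. On $\{g>2\eta\}$ the function $\la$ is constant. Therefore
\begin{equation}\label{eq:signs}
\kappa\geq0\quad\text{and}\quad(x\cdot\nabla u)\,D^2\la\leq0\qquad\text{in }D,
\end{equation}
and
\begin{equation}\label{eq:high}
\kappa\geq(4n+1)\eps\qquad\text{on }\{g\leq\eta\}.
\end{equation}

Next, $D^2h\geq D^2u>0$ because $g$ is concave. Moreover
$$D^2h=(1+\beta\gamma)D^2u-\beta G''(u)\nabla u\otimes\nabla u.$$
So $n-1$ eigenvalues of $D^2h$ relative to $D^2u$ are equal to $1+\beta\gamma$, and the last one is at least $1$. Hence
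\begin{equation}\label{eq:deth}
\det D^2h\geq(1+\beta\gamma)^{n-1}f_j(u).
\end{equation}

\medskip
\noindent\textbf{Step 2: a minimum point.}
Fix $\delta>0$. On the open set $O=\{x\in D:\Phi(x)\in\Om\}$, which contains $0$, consider
$$W=(v+\delta\ell)\circ\Phi-h.$$
The set $O$ is contained in $D'=(1+2\eps)^{-1}\Om$, and $\overline{D'}\subset D$. By \eqref{eq:bounded}, $h\leq u$ is bounded from above in $O$. Since $|\Phi(x)|\geq|x|$, Condition \eqref{eq:infty} shows that $W\to+\infty$ at infinity. Since $\Phi$ maps $\partial O$ into $\partial\Om$, we also have $W\to+\infty$ at every point of $\partial O$. So $W$ attains its minimum at some $\bar x\in O$. Put $\bar y=\Phi(\bar x)$.

We claim that $W(\bar x)\geq0$. Assume the contrary. Then $v(\bar y)<u(\bar x)$, and therefore
\begin{equation}\label{eq:order}
f(v(\bar y))\leq f_j(u(\bar x)).
\end{equation}

\medskip
\noindent\textbf{Step 3: $\kappa(\bar x)<\la(\bar x)$.}
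This is clear if $\kappa(\bar x)=0$. Otherwise $\bar x\cdot\nabla u(\bar x)>0$. The convex function $r\mapsto h(r\bar x)$ then has a positive derivative at $r=1$, and it is strictly increasing for $r\geq1$. Write $\Phi(r\bar x)=m(r)\bar x$, where $m(r)=r\la(r\bar x)$. We have $m'(1)=\la(\bar x)-\kappa(\bar x)$.

Suppose that $m'(1)=0$. Since $v$ is locally Lipschitz, $r\mapsto(v+\delta\ell)(m(r)\bar x)$ has derivative zero at $r=1$. So $W(r\bar x)<W(\bar x)$ for $r$ slightly larger than $1$, which is impossible.

Suppose that $m'(1)<0$, and put $r_*=\la(\bar x)/(1+2\eps)>1$. The point $r_*\bar x=\bar y/(1+2\eps)$ belongs to $D'$, and $m(r_*)\geq(1+2\eps)r_*=m(1)$. Hence $m(r)=m(1)$ for some $r\in(1,r_*]$. Then $\Phi(r\bar x)=\bar y$, so $r\bar x\in O$ and $W(r\bar x)<W(\bar x)$. This is again impossible.

\medskip
\noindent\textbf{Step 4: the contradiction.}
All quantities are now evaluated at $\bar x$ or at $\bar y$. We have $D\Phi=\la I+\bar x\,(\nabla\la)^{\top}$. By Step 3,
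$$\det D\Phi=\la^{n-1}(\la-\kappa)>0.$$
So $\Phi$ is a diffeomorphism near $\bar x$. Define $\zeta$ near $\bar y$ by $\zeta\circ\Phi=h$. The function $v-(\zeta-\delta\ell)$ has a local minimum at $\bar y$.

Since $(D\Phi)^\top\nabla u=(\la-\kappa)\nabla u$ and $\nabla h=(1+\beta\gamma)\nabla u$, we have
$$\nabla\zeta=\theta\,\nabla u,\qquad\theta=\frac{1+\beta\gamma}{\la-\kappa}>0.$$
The chain rule and \eqref{eq:signs} give
\begin{align*}
D^2h-(D\Phi)^\top D^2\zeta\,D\Phi&=(\bar x\cdot\nabla\zeta)D^2\la+\nabla\zeta\otimes\nabla\la+\nabla\la\otimes\nabla\zeta\\
&=\theta\,(\bar x\cdot\nabla u)D^2\la-2\theta\alpha\,\nabla u\otimes\nabla u\ \leq\ 0.
\end{align*}
Thus $D^2\zeta>0$, and by \eqref{eq:deth}
\begin{equation}\label{eq:factor}
\det D^2\zeta\geq\frac{(1+\beta\gamma)^{n-1}}{(\det D\Phi)^2}\,f_j(u).
\end{equation}
We check that the fraction is larger than $1$.
\begin{itemize}
\item \textbf{Case 1:} $g(\bar x)\leq\eta$. By \eqref{eq:high},
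$$\det D\Phi=\la^{n-1}(\la-\kappa)\leq e^{4n\eps-\kappa}<1.$$
\item \textbf{Case 2:} $g(\bar x)>\eta$. We use $\kappa\geq0$, $2n\leq4(n-1)$, the inequality $(1+s)^4\leq1+15s$ on $[0,1]$, and \eqref{eq:low}:
$$(\det D\Phi)^2\leq(1+4\eps)^{2n}\leq(1+60\eps)^{n-1}<(1+\beta\gamma)^{n-1}.$$
\end{itemize}
Since $f_j>0$, \eqref{eq:order} and \eqref{eq:factor} yield $\det D^2\zeta(\bar y)>f(v(\bar y))$. This contradicts (P5), and the claim is proved.

In particular $W(0)\geq0$, that is $u(0)\leq v(0)+\delta\ell(0)+\beta g(0)$. Letting $\delta\to0$ and using \eqref{eq:g0}, we obtain the proposition with $C=61\,\oG(-M)/\ug(t_1)$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:comparison}}
%-------------------

We may assume \eqref{A3}. Indeed, if $\Om$ is bounded, the convex functions $U$ and $v$ are bounded from below by some number $a$. We multiply $f$ by a continuous nondecreasing function equal to $0$ on $(-\infty,a-1]$ and to $1$ on $[a,\infty)$. This changes neither $f(U)$ nor $f(v)$.

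Take an arbitrary point of $\Om$ as the origin, and let $B_{2r}(0)\subset\Om$. For $0<\eps\leq1/4$, put $D=(1+\eps)^{-1}\Om$ and $u_j=u_D^{f_j}$. Each $u_j$ is a subsolution for $f$ in $B_r(0)$. By Proposition \ref{prop:exist} and Lemma \ref{lem:KO},
$$u_\Om^{f_1}(0)\leq u_j(0)\leq\Lambda(r).$$
So Proposition \ref{prop:key} gives $u_j(0)\leq v(0)+C\eps$, where $C$ depends neither on $j$ nor on $\eps$.

By Lemma \ref{lem:approx}, $u_j$ increases to a large solution $u_\infty$ in $D$ which satisfies \eqref{eq:infty}. By \eqref{eq:bounded}, $U$ is bounded from above in $D$. Lemma \ref{lem:weak} now gives
$$U(0)\leq u_\infty(0)\leq v(0)+C\eps.$$
We conclude by letting $\eps$ tend to $0$.\hfill$\square$

\section{Right-hand side depending on $x$}\label{sect:weight}
%-----------------

In this section $\Om$ is bounded and contains the origin.

\medskip
\noindent\textbf{Assumption (B).} The function $\psi:\Om\times\R\to[0,\infty)$ is nondecreasing in the second variable, and there is $k\geq0$ such that
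\begin{equation}\label{B}\tag{B}
\psi(\la x,t)\leq\la^k\,\psi(x,t)\qquad\text{for all }t\in\R,\ \la\geq1\text{ and }x\in\la^{-1}\Om.
\end{equation}
For instance \textbf{(B)} holds for
$$\psi(x,t)=b(x)\,d(x)^s f(t),\qquad d=\dist(\cdot,\partial\Om),$$
if $\log b$ is Lipschitz, $s\geq0$ and $f\geq0$ is nondecreasing. Indeed $d$ is concave and positive, so $d(\la x)\leq\la\,d(x)$. Also $\log b(\la x)-\log b(x)\leq C(1-1/\la)\leq C\log\la$.

\begin{theorem}\label{thm:weight}
Assume {\rm\textbf{(B)}}. Let $U,v\in C^2(\Om)$ be convex, with
$$\det D^2U\geq\psi(x,U),\qquad\det D^2v\leq\psi(x,v).$$
If $v$ is large, then $U\leq v$. In particular $\det D^2u=\psi(x,u)$ has at most one convex large solution of class $C^2$.
\end{theorem}

Theorem \ref{thm:concave} is not available here, and we build the ratio $\la$ from the domain. Its gradient is no longer parallel to the gradient of the solution. We make $\la$ strongly concave in order to absorb the resulting cross terms.

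\begin{proof}
Choose $r,R$ with $\overline{B_r}\subset\Om\subset B_R$, and put
$$A=\exp(1+2R^2/r^2),\qquad K=3+e^2(2n+k)(A+1).$$
Let $\rho_0$ be the gauge of $\Om$, so that $\Om=\{\rho_0<1\}$. By mollification there is a smooth convex $\rho$ on $\R^n$ with $|\rho-\rho_0|\leq1/K$. For small $\eps>0$, and for a constant $B>0$ to be chosen, define
$$\phi=K(\rho-1)+\frac{2|x|^2}{r^2},\qquad\la=1+\eps(A+1-e^\phi),\qquad\Phi(x)=\la(x)\,x,$$
$$W(x)=v(\Phi(x))-U(x)+\frac{\eps B}{2}(R^2-|x|^2).$$
In $\Om$ we have $e^\phi\leq A$, hence $1+\eps\leq\la\leq1+(A+1)\eps$. Put $\kappa=-x\cdot\nabla\la$. We take $\eps$ so small that $\la\leq2$ and $|\kappa|<1$ in $\Om$.

Fix $0<\tau\leq1/K$ such that $v\geq\max_{\overline{B_r}}v$ on $\Sigma=\{1-\tau\leq\rho_0<1\}$. On $\Sigma$ we have $\phi\geq-2$ and $x\cdot\nabla\phi\geq K(\rho(x)-\rho(0))\geq K-3$. Therefore
\begin{equation}\label{eq:kappa2}
\kappa=\eps e^\phi\,x\cdot\nabla\phi\geq(2n+k)(A+1)\eps\qquad\text{on }\Sigma.
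\end{equation}

The set $O=\{x\in\Om:\Phi(x)\in\Om\}$ is relatively compact in $\Om$, and $W$ tends to $+\infty$ at its boundary. So $W$ attains its minimum at some $\bar x\in O$. Suppose that $W(\bar x)<0$, and put $\bar y=\Phi(\bar x)$ and $P=\nabla v(\bar y)$. Then $v(\bar y)<U(\bar x)$, and \textbf{(B)} gives $\det D^2v(\bar y)\leq\la^k\det D^2U(\bar x)$. The condition $D^2W(\bar x)\geq0$ reads
$$(D\Phi)^\top D^2v\,D\Phi\geq D^2U+\eps BI-N,$$
where $N=(\bar x\cdot P)D^2\la+P\otimes\nabla\la+\nabla\la\otimes P$. Consequently, if $N\leq\eps BI$, then
\begin{equation}\label{eq:det2}
\det(D^2U+\eps BI-N)\leq\Gamma\det D^2U,\qquad\Gamma=\la^{2n-2+k}(\la-\kappa)^2.
\end{equation}

\noindent\textbf{Case 1:} $\bar x\in\Sigma$. Then $\bar y\in\Sigma$. For $z\in\overline{B_r}$ we have $(\bar y-z)\cdot P\geq v(\bar y)-v(z)\geq0$. Hence $\bar x\cdot P\geq r|P|/2$. If $P=0$ then $N=0$. Otherwise $p=P/(\bar x\cdot P)$ satisfies $p\otimes p\leq4r^{-2}I\leq D^2\phi$, and
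$$N=-\eps e^\phi(\bar x\cdot P)\big[D^2\phi-p\otimes p+(\nabla\phi+p)\otimes(\nabla\phi+p)\big]\leq0.$$
By \eqref{eq:kappa2}, $\Gamma\leq\exp((2n+k)(A+1)\eps-2\kappa)\leq1$. So \eqref{eq:det2} gives $\det(D^2U+\eps BI)\leq\det D^2U$, which is false.

\medskip
\noindent\textbf{Case 2:} $\bar x\notin\Sigma$. For small $\eps$, both $\bar x$ and $\bar y$ belong to the compact set $\{\rho_0\leq1-\tau/2\}$. Hence there is $C>0$, independent of $\eps$ and $B$, such that
$$N\leq C\eps I,\qquad D^2U\leq CI,\qquad\Gamma\leq1+C\eps.$$
We choose $B=C^2+C+1$. Each eigenvalue $a\in[0,C]$ of $D^2U$ satisfies $a+(C^2+1)\eps>(1+C\eps)a$. This contradicts \eqref{eq:det2}.

\medskip
Thus $W\geq0$ in $O$. Any given $x\in\Om$ belongs to $O$ for small $\eps$. Letting $\eps\to0$, we get $U(x)\leq v(x)$.
\end{proof}

\section*{Conclusion}
%-------------

Lemma \ref{lem:KO}, Proposition \ref{prop:exist} and Theorem \ref{thm:comparison} together give the following statement. Let $f\geq0$ be continuous, nondecreasing and not identically zero, and let $\Om$ be a convex domain without straight lines. If $\Om$ is unbounded, assume also \eqref{A3}. Then the problem \eqref{eq:main}--\eqref{eq:infty} has
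\begin{itemize}
\item exactly one convex solution if the Keller--Osserman condition \eqref{A2} holds;
\item no convex solution otherwise.
\end{itemize}
Under \eqref{A2}, a domain which contains a line carries no large solution. The first alternative applies to Example \ref{ex:exp}, to Example \ref{ex:power} with $p>n$, and to Example \ref{ex:stair}.

We have not treated right-hand sides which depend on $\nabla u$, nor weights which blow up at the boundary such as those of \cite{WS}. The proofs use the multiplicativity of the determinant, so they do not cover the $k$-Hessian equations with $k<n$.

\end{document}
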